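\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rmq}[theorem]{Remark}
\newtheorem{exmp}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\overline{\mathcal A}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\x}{\mathbf x}
\newcommand{\ex}{\mathbf{ex}}
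\newcommand{\link}[1]{\overset{#1}{\rightsquigarrow}}

\title{On specialisations of acyclic cluster algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simple proof of the theorem of Assem, Dupont and Schiffler on the specialisation of a cluster variable to $1$ in an acyclic cluster algebra. It uses only the Laurent phenomenon and basic homological algebra of quiver representations, and it gives the result over $\Z$ instead of $\Q$. The main step is to make a subquiver acyclic by minimising a total dimension.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A cluster algebra $\cA(\Sigma)$ is generated from a seed $\Sigma$ by iterated mutations \cite{FZ1}. If a frozen variable $x$ is set to $1$, every exchange relation of $\cA(\Sigma)$ becomes an exchange relation of $\cA(\Sigma\setminus\{x\})$, and one obtains a homomorphism between the two algebras. If $x$ is exchangeable, this reasoning says nothing about the cluster variables which are reached by mutating at $x$.

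In their study of rooted cluster morphisms, Assem, Dupont and Schiffler proved that the specialisation $\sigma_{x,1}$ of $x$ to $1$ nevertheless satisfies
\begin{equation}\label{eq:ADS}
\sigma_{x,1}(\cA(\Sigma))\subset \cA(\Sigma\setminus\{x\})\otimes_\Z\Q
\end{equation}
as soon as the mutation class of $\Sigma$ contains a finite skew-symmetric acyclic seed \cite[Theorem 6.13]{ADS}. Frozen variables are allowed, and they are not inverted. The proof combines cluster categories, Iyama--Yoshino reduction, the recognition theorem of Keller and Reiten, Palu's cluster characters and multiplication formula, and a theorem of Geiss, Leclerc and Schr\"oer on the values of these characters. It also uses the theorem of Buan, Marsh and Reiten \cite{BMR} that full subquivers of mutation-acyclic quivers are mutation-acyclic.

For coefficient-free seeds, a shorter route is to combine this last theorem with the equality between an acyclic cluster algebra and its upper cluster algebra \cite{BFZ,Muller}. This leaves most of the work to the theorem on subquivers. Warkentin's proof of it \cite{Warkentin}, for instance, needs the categorification of quiver mutation, the description of the quivers of cluster-tilted algebras, and the connectedness of the graph of cluster-tilting objects with a given summand. The question of an elementary proof is raised in \cite[\S4.1]{FWZ}. Moreover, these two results do not suffice when there are non-invertible frozen variables (Remark \ref{rmq:annulus}).

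In this article we prove that $\sigma_{x,1}(\cA(\Sigma))=\cA(\Sigma\setminus\{x\})$ under the hypothesis of \eqref{eq:ADS}, and we allow several variables to be specialised at once (Theorem \ref{thm:main}). None of the results above is used. Apart from standard homological algebra, we quote only the Laurent phenomenon and the lemma of Happel and Ringel on maps between indecomposable modules. We realise an exchange matrix by a family of exceptional modules of two colours. If there are non-zero maps between modules of different colours, mutation at the smallest module involved lowers the total dimension, and this module is never frozen. If there are none, the quiver is acyclic. This proves the theorem on subquivers, with control of the frozen vertices (Theorem \ref{thm:sub}).

The families in question are the noncrossing exceptional sequences of Speyer and Thomas \cite{ST}, which we do not require to be complete. The idea of lowering the total dimension of an exceptional sequence is found in Ringel's work on braid moves \cite{Ringel}. Our contribution is to achieve this by quiver mutations at exchangeable vertices. Other borrowed arguments are credited, and proved, where they occur.

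Section \ref{sec:upper} reduces the problem to a statement on quivers. Section \ref{sec:families} constructs the mutation of noncrossing families, and Section \ref{sec:main} concludes. We end with an example showing that the companion statement for surfaces \cite[Theorem 6.11]{ADS} fails when the boundary variables are not inverted.

\section*{Notations}

We set $[b]_+=\max(b,0)$. All index sets are finite and all exchange matrices are skew-symmetric. The quiver $Q_B$ of $B=(b_{ij})_{i,j\in I}$ has $[b_{ij}]_+$ arrows from $i$ to $j$, and $B[J]$ is the submatrix indexed by $J\times J$. The mutation $B'=\mu_kB$ is given by $b'_{ij}=-b_{ij}$ if $k\in\{i,j\}$, and otherwise by
\begin{equation}\label{eq:mut}
b'_{ij}=b_{ij}+[b_{ki}]_+b_{kj}+b_{ik}[b_{kj}]_+.
\end{equation}
References to \cite{ADS} follow the numbering of the arXiv version.

\section{Specialisations and upper cluster algebras}\label{sec:upper}

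\subsection{Seeds and specialisations}

A \emph{seed} $\Sigma=(\x,\ex,B)$ consists of algebraically independent variables $\x=(x_i)_{i\in I}$, a subfamily $\ex=(x_i)_{i\in E}$ of \emph{exchangeable} variables, and a skew-symmetric integer matrix $B$ indexed by $I$. The indices in $F=I\setminus E$ are \emph{frozen}. Mutation at $k\in E$ replaces $B$ by $\mu_kB$ and $x_k$ by $x'_k$, where
\[
x_kx'_k=P_k=\prod_{i\in I}x_i^{[b_{ik}]_+}+\prod_{i\in I}x_i^{[b_{ki}]_+}.
\]
The ring $\cA(\Sigma)$ is generated by the variables of all the seeds mutation-equivalent to $\Sigma$. As in \cite{ADS}, the seed $\Sigma$ is \emph{acyclic} if $Q_B$ has no oriented cycle once the arrows joining two frozen vertices are removed. Such arrows affect neither the exchange relations nor the way in which the other arrows mutate.

Let $\cR(\Sigma)=\Z[x_i\mid i\in F][x_i^{\pm1}\mid i\in E]$. The \emph{upper cluster algebra} $\cU(\Sigma)$ is the intersection of the rings $\cR(\Sigma')$ over all $\Sigma'$ mutation-equivalent to $\Sigma$. The Laurent phenomenon, in the form of \cite[Proposition 11.2]{FZ2}, states that $\cA(\Sigma)\subset\cU(\Sigma)$.

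\begin{defi}[Specialisation]
For $J\subset I$, let $\Sigma_{|J}=((x_i)_{i\in J},(x_i)_{i\in J\cap E},B[J])$. The \emph{specialisation} $\sigma_J:\cR(\Sigma)\to\cR(\Sigma_{|J})$ is the ring homomorphism fixing $x_i$ for $i\in J$ and sending the other $x_i$ to $1$. When $J$ omits only the index of $x$, we write $\Sigma\setminus\{x\}$ and $\sigma_{x,1}$.
\end{defi}

\begin{lem}\label{lem:sandwich}
We have $\cA(\Sigma_{|J})\subset\sigma_J(\cA(\Sigma))\subset\cU(\Sigma_{|J})$.
\end{lem}

\begin{proof}
Let $\mu$ be a sequence of mutations at indices in $J\cap E$. These mutations commute with restriction of matrices to $J$. Applying $\sigma_J$ to the successive exchange relations, we see that it sends the $i$-th variable of $\mu\Sigma$ to the $i$-th variable of $\mu(\Sigma_{|J})$ if $i\in J$, and to $1$ otherwise. This gives the first inclusion. If $z\in\cA(\Sigma)$, there is a monomial $m$ in the exchangeable variables of $\mu\Sigma$ such that $mz$ is an integer polynomial in the variables of $\mu\Sigma$. Applying $\sigma_J$ gives $\sigma_J(z)\in\cR(\mu(\Sigma_{|J}))$.
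\end{proof}

\subsection{Acyclic seeds}

The first half of the next proof is Muller's argument \cite{Muller}, and the second half adapts the leading monomial argument of \cite{BFZ}. For related results with non-invertible frozen variables, see \cite[Corollary 3.8]{BMS} and \cite[Appendix A]{FuZhang}.

\begin{prop}\label{prop:AU}
If $Q_B$ has no oriented cycle, then $\cU(\Sigma)=\cA(\Sigma)$.
\end{prop}

\begin{proof}
Let $\cL\subset\cA(\Sigma)$ be the ring generated by $\x$ and the $x'_k$ for $k\in E$, and let $\cL^\circ$ be obtained from it by inverting the frozen variables. We show that $\cU(\Sigma)\subset\cL$.

\emph{Step 1: an element $z$ which is an integer Laurent polynomial in every cluster lies in $\cL^\circ$.}
We use induction on $|E|$. Suppose first that no arrow joins two exchangeable vertices. Then every $P_k$ lies in $C=\Z[x_i^{\pm1}\mid i\in F]$. Write $z=\sum_{d\in\Z^E}a_dx^d$ with $a_d\in C$. Fix $d$ and mutate at all $k$ with $d_k<0$. The substitutions $x_k=P_k/x'_k$ keep the terms of the sum distinct, so $a_d\prod_{d_k<0}P_k^{d_k}\in C$. Hence $a_dx^d\in\cL^\circ$.

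Otherwise, there is an arrow $k\to j$ with $k,j\in E$ such that all arrows ending at $k$ start in $F$. One monomial of $P_k=x_kx'_k$ is then a unit of $\cL^\circ$ and the other is divisible by $x_j$. Thus $x_k$ and $x_j$ generate the unit ideal of $\cL^\circ$, and so do $x_k^N$ and $x_j^N$ for every $N$. The induction hypothesis, applied after freezing $k$ and after freezing $j$, gives $x_k^Nz,\,x_j^Nz\in\cL^\circ$ for large $N$. Hence $z\in\cL^\circ$.

\emph{Step 2: $\cL^\circ\cap\cR(\Sigma)\subset\cL$.}
For $d\in\Z^I$, let $x^{\langle d\rangle}$ be obtained from $x^d$ by replacing $x_k^{d_k}$ with $(x'_k)^{-d_k}$ whenever $k\in E$ and $d_k<0$. The relations $x_kx'_k=P_k$ show that these elements span $\cL^\circ$. Let $z=\sum a_dx^{\langle d\rangle}$ lie in $\cR(\Sigma)$, with $a_d\in\Z$, and fix $f\in F$. It suffices to prove that $d_f\geq0$ whenever $a_d\neq0$.

Number the vertices $1,\dots,n$ so that arrows increase the number. Compare Laurent monomials lexicographically, reading their exponents in the order
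\[
f\prec f+1\prec\dots\prec n\prec f-1\prec\dots\prec1.
\]
The indices $i\prec k$ are either all less than $k$ or all greater than $k$. So one monomial of $P_k$, and therefore its smallest monomial, involves only variables $x_i$ with $i\succ k$. Consequently, if $x^{\lambda(d)}$ is the smallest monomial of $x^{\langle d\rangle}$, then $\lambda(d)_f=d_f$, and $\lambda(d)_i-d_i$ depends only on the $d_k$ with $k\prec i$. In particular $\lambda$ is injective, so the smallest $x^{\lambda(d)}$ with $a_d\neq0$ occurs in $z$. Its exponent of $x_f$ is $\min\{d_f\mid a_d\neq0\}$, and this is non-negative since $z\in\cR(\Sigma)$.
\end{proof}

\section{Noncrossing families}\label{sec:families}

\subsection{Exceptional pairs}

Let $Q$ be a finite quiver without oriented cycles. A \emph{module} is a finite-dimensional complex representation of $Q$. Let $\cD$ be the bounded derived category of modules, and write $\Ext^p(V,W)=\Hom_\cD(V,W[p])$. Since $\Ext^2$ vanishes on modules, $\Ext^1$ is right exact in each argument, and every object of $\cD$ is the direct sum of its shifted cohomology modules. We denote by $|V|$ the total dimension of the cohomology of $V$, and by $[V]$ its class in the Grothendieck group.

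An object $X$ is \emph{exceptional} if $\Ext^\bullet(X,X)=\CC\,\mathrm{id}_X$; it is then indecomposable. Two exceptional objects form an \emph{exceptional pair} $(X,V)$ if $\Ext^\bullet(V,X)=0$. We use the following classical fact.

\begin{lem}[{Happel--Ringel \cite[Lemma 4.1]{HR}}]\label{lem:HR}
If $X$ and $A$ are indecomposable modules with $\Ext^1(A,X)=0$, then every non-zero map $X\to A$ is injective or surjective.
\end{lem}

Let $L_XV$ be the cone of the evaluation map $\bigoplus_p\Ext^p(X,V)\otimes X[-p]\to V$. This is the usual braid move, see \cite{Bondal}.

\begin{lem}\label{lem:braid}
If $(X,V)$ and $(X,W)$ are exceptional pairs, then $\Ext^\bullet(L_XV,L_XW)\simeq\Ext^\bullet(V,W)$, and $(L_XV,X)$ is an exceptional pair.
\end{lem}

\begin{proof}
The functor $\Ext^\bullet(X,-)$ turns the evaluation maps into isomorphisms, so it vanishes on $L_XV$ and $L_XW$. Since $\Ext^\bullet(V,X)=0$ as well, the defining triangles give
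\[
\Ext^\bullet(L_XV,L_XW)\simeq\Ext^\bullet(V,L_XW)\simeq\Ext^\bullet(V,W).
\]
Taking $W=V$ shows that $L_XV$ is exceptional.
\end{proof}

\begin{lem}\label{lem:pair}
Let $(X,A)$ be an exceptional pair of modules with $\Hom(X,A)\neq0$. Then:
\begin{enumerate}
\item $\Ext^1(X,A)=0$;
\item if $|X|\leq|A|$, then $X$ embeds in $A$ and $|L_XA|<|A|$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma \ref{lem:HR} there is an injection or a surjection $X\to A$. So $\Ext^1(X,A)$ is a quotient of $\Ext^1(A,A)=0$ or of $\Ext^1(X,X)=0$.

(2) Let $u_1,\dots,u_m$ be a basis of $\Hom(X,A)$. As $X\not\simeq A$, no $u_i$ is surjective. So all are injective, and $|X|<|A|$. Put $u=(u_1,\dots,u_m):X^m\to A$. By (1) we have $L_XA\simeq(\Ker u)[1]\oplus\Coker u$, and this object is indecomposable. If $\Ker u=0$, we are done. Otherwise $u$ is surjective and $(K,X)$ is an exceptional pair, where $K=\Ker u$. Renumber the $u_i$ so that the last projection $\pi:K\to X$ is non-zero. If $\pi$ is injective, then $|L_XA|=|K|\leq|X|<|A|$.

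By Lemma \ref{lem:HR}, it remains to exclude that $\pi$ is surjective. In that case $(u_1,\dots,u_{m-1})$ is surjective, so $m\geq2$ and we have an exact sequence
\[
\xi:\quad0\to K'\to X^{m-1}\to A\to0.
\]
Its class spans $\Ext^1(A,K')$, because $\End(A)=\CC$ and $\Ext^1(A,X)=0$. Pull-back along the injection $u_1$ maps $\Ext^1(A,K')$ onto $\Ext^1(X,K')$, and it kills $\xi$ since $u_1$ lifts to $X^{m-1}$. Hence $\Ext^1(X,K')=0$, and $u_m$ also lifts to $X^{m-1}$. Thus $u_m$ is a linear combination of $u_1,\dots,u_{m-1}$, a contradiction.
\end{proof}

\subsection{Noncrossing families and their matrices}

\begin{defi}[Noncrossing family, after \cite{ST}]
A family $V=(V_i)_{i\in I}$ of exceptional objects of $\cD$ is \emph{noncrossing} if:
\begin{enumerate}
\item[(N1)] for each $i$, either $V_i$ is a module ($i$ is \emph{green}) or $V_i[1]$ is a module ($i$ is \emph{red});
\item[(N2)] $\Ext^p(V_i,V_j)=0$ for $i\neq j$ and $p\leq0$;
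\item[(N3)] for some total order on $I$, we have $\Ext^\bullet(V_j,V_i)=0$ whenever $i<j$.
\end{enumerate}
Its \emph{matrix} $B(V)$ has entries $b_{ij}=\chi(V_j,V_i)-\chi(V_i,V_j)$, where $\chi=\sum_p(-1)^p\dim\Ext^p$ is the Euler form.
\end{defi}

Subfamilies of noncrossing families are noncrossing. For $i\neq j$, we say that there is a \emph{link} $i\link{p}j$ of degree $p$ if $\Ext^p(V_i,V_j)\neq0$. Condition (N3) says that links increase the order. Extensions between modules occur only in degrees $0$ and $1$, so (N2) leaves the following possibilities:
\begin{itemize}
\item a link between indices of the same colour has degree $1$;
\item there is no link from a red index to a green one;
\item if $V_i=X$ is green and $V_j=A[-1]$ is red, then $i\link1j$ when $\Hom(X,A)\neq0$ and $i\link2j$ when $\Ext^1(X,A)\neq0$. These cases exclude each other by Lemma \ref{lem:pair}(1).
\end{itemize}
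So two indices are joined by at most one link. A link $i\link1j$ gives $\dim\Ext^1(V_i,V_j)$ arrows $i\to j$ in $Q_{B(V)}$, a link $i\link2j$ gives arrows $j\to i$, and there are no other arrows.

\begin{rmq}[Duality]\label{rmq:dual}
Let $D=\Hom_\CC(-,\CC)$. The involution $V_i\mapsto(DV_i)[-1]$ takes noncrossing families over $Q$ to noncrossing families over $Q^{\mathrm{op}}$. It exchanges the colours, reverses the links, changes $B(V)$ to $-B(V)$ and preserves each $|V_i|$.
\end{rmq}

\subsection{Mutations}

The following construction is that of \cite[\S4]{ST}. There, the necessary reordering is deduced from the acyclicity of the Hom-Ext quiver \cite[Theorem 1.4]{BRT}. We obtain it directly in Step 1.

\begin{prop}\label{prop:mut}
Let $V$ be a noncrossing family and let $k\in I$. If $k$ is green, define $V'=\mu_kV$ by
\[
V'_k=V_k[-1],\qquad V'_j=L_{V_k}V_j\ \text{ if }k\link1j,\qquad V'_j=V_j\ \text{ otherwise}.
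\]
If $k$ is red, define $\mu_kV$ by dualising, mutating and dualising again. Then $V'$ is noncrossing, $B(V')=\mu_kB(V)$, and $[V'_j]-[V_j]\in\Z[V_k]$ for all $j$.
\end{prop}

\begin{proof}
Since $\mu_k(-B)=-\mu_kB$, we may assume that $k$ is green. Put $X=V_k$. Let $R$ be the set of endpoints $l_r$ of the chains of links
\[
k\link2l_0\rightsquigarrow l_1\rightsquigarrow\dots\rightsquigarrow l_r\qquad(r\geq0).
\]
In such a chain every $l_s$ is red. Writing $V_{l_s}=A_s[-1]$, we have $\Ext^1(X,A_0)\neq0$ and $\Ext^1(A_s,A_{s+1})\neq0$.

\emph{Step 1: there is no link of degree $1$ from $k$ to $R$.}
Given a chain as above, we construct exceptional modules $N_s$, filtered by copies of $A_0,\dots,A_s$, with $A_s$ as a submodule and $A_0$ as a quotient. Start with $N_0=A_0$. By (N3), the pair $(N_s,A_{s+1})$ is exceptional. The space $\Ext^1(N_s,A_{s+1})$ maps onto $\Ext^1(A_s,A_{s+1})$, so its dimension $e$ is positive, and $\Hom(N_s,A_{s+1})=0$ by Lemma \ref{lem:pair}(1). Thus the exceptional object $N_{s+1}=L_{N_s}A_{s+1}$ is an extension
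\[
0\to A_{s+1}\to N_{s+1}\to N_s^e\to0,
\]
as required. Now $(X,N_r)$ is an exceptional pair, and $\Ext^1(X,N_r)$ maps onto $\Ext^1(X,A_0)\neq0$. By Lemma \ref{lem:pair}(1) we get $\Hom(X,N_r)=0$, hence $\Hom(X,A_r)=0$.

\emph{Step 2: $V'$ is noncrossing.}
No link leaves $R$, so we may move $R$ to the end of the order in (N3). Let $M$ be the interval of indices $j>k$ outside $R$. By Step 1, it contains every $j$ with $k\link1j$. For each $j\in M$, the space $\Ext^\bullet(X,V_j)$ is concentrated in degree $1$, of dimension $b_{kj}\geq0$. So $V'_j=L_XV_j$ for all $j\in M$, and there is a triangle
\begin{equation}\label{eq:triangle}
V_j\to V'_j\to X^{b_{kj}}\to V_j[1].
\end{equation}
The object $V'_j$ is exceptional by Lemma \ref{lem:braid}, and its cohomology lies in degrees $0$ and $1$ by \eqref{eq:triangle}. Being indecomposable, it satisfies (N1).

For (N3), move $k$ to just after $M$. The vanishing required inside the interval $M\cup\{k\}$ is given by Lemma \ref{lem:braid}. The vanishing between this interval and the other indices is inherited from $V$ through \eqref{eq:triangle}.

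For (N2), let $p\leq0$, $j\in M$ and $l\notin M\cup\{k\}$. Pairs inside $M$ are covered by Lemma \ref{lem:braid}, and the pairs $(j,l)$ and $(l,j)$ by \eqref{eq:triangle}. For the pairs involving $k$, we have
\begin{align*}
\Ext^p(V'_k,V'_j)&=\Ext^{p+1}(X,L_XV_j)=0,&
\Ext^p(V'_j,V'_k)&\simeq\Ext^{p-1}(X^{b_{kj}},X)=0,\\
\Ext^p(V'_k,V'_l)&=\Ext^{p+1}(X,V_l)=0,&
\Ext^p(V'_l,V'_k)&=\Ext^{p-1}(V_l,X)=0,
\end{align*}
where the lower left equality uses the absence of a link $k\link1l$.

\emph{Step 3: the matrix.}
No link of degree $2$ ends at the green index $k$, so $b_{kj}>0$ exactly when $k\link1j$. Hence $[V'_k]=-[V_k]$ and $[V'_j]=[V_j]+[b_{kj}]_+[V_k]$ for $j\neq k$. As $b_{ij}$ is an alternating bilinear function of $[V_i]$ and $[V_j]$, formula \eqref{eq:mut} gives $B(V')=\mu_kB(V)$.
\end{proof}

\section{Subseeds of mutation-acyclic seeds}\label{sec:main}

\subsection{Making a subquiver acyclic}

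\begin{theorem}\label{thm:sub}
Let $Q$ be a quiver without oriented cycles on the vertex set $I$, and let $F,J\subset I$. Let $B$ be obtained from the matrix of $Q$ by mutations outside $F$. Then some sequence of mutations at indices in $J\setminus F$ takes $B[J]$ to a matrix whose quiver has no oriented cycle.
\end{theorem}

\begin{proof}
Let $S_i$ be the simple module at $i$, so that $\dim\Ext^1(S_i,S_j)$ is the number of arrows $i\to j$ in $Q$. Then $(S_i)_{i\in I}$ is a noncrossing family whose matrix is that of $Q$. It has the property
\begin{equation}\label{eq:frozen}
\text{for all $f\in F$ and all $i$, the coefficient of $[S_f]$ in $[V_i]$ is $\delta_{if}$.}
\end{equation}
By Proposition \ref{prop:mut}, mutations outside $F$ preserve \eqref{eq:frozen}. Mutating and then discarding the indices outside $J$, we obtain a noncrossing family with matrix $B[J]$. Among all the families obtained from it by mutations in $J\setminus F$, choose $V$ with $\sum_{j\in J}|V_j|$ minimal.

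We claim that $V$ has no link of degree $1$ from a green index to a red one. Otherwise, among all the endpoints of such links, choose $k$ with $|V_k|$ minimal.

First, $k\notin F$. If $k$ is red, this follows from \eqref{eq:frozen} because $[V_k]$ has no positive coefficient. If $k$ is green, Lemma \ref{lem:pair}(2) embeds $V_k$ in a module $A=V_l[1]$ with $l$ red. By \eqref{eq:frozen}, no $S_f$ with $f\in F$ is a composition factor of $A$. The same then holds for $V_k$, so again $k\notin F$.

Next, mutation at $k$ lowers $\sum|V_j|$. To see this we may assume, by Remark \ref{rmq:dual}, that $k$ is green, so that $V_k$ embeds in $A=V_l[1]$ as above. For every green $j$, the space $\Ext^1(V_k,V_j)$ is a quotient of $\Ext^1(A,V_j)=\Hom(V_l,V_j)=0$. So every $j$ with $k\link1j$ is red, and satisfies $|V_k|\leq|V_j|$ by the choice of $k$. Lemma \ref{lem:pair}(2) gives $|V'_j|<|V_j|$ for all these $j$, among which is $l$, and the other dimensions are unchanged. This contradicts the choice of $V$ and proves the claim.

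Therefore all the arrows of $Q_{B(V)}$ between different colours go from red to green. Within each colour, arrows increase the order of (N3). So $Q_{B(V)}$ has no oriented cycle.
\end{proof}

\subsection{The specialisation theorem}

\begin{theorem}\label{thm:main}
Suppose that the mutation class of $\Sigma=(\x,\ex,B)$ contains a finite skew-symmetric acyclic seed. Then for every $J\subset I$,
\[
\sigma_J(\cA(\Sigma))=\cA(\Sigma_{|J}).
\]
In particular, $\sigma_{x,1}(\cA(\Sigma))=\cA(\Sigma\setminus\{x\})$ for every $x\in\x$.
\end{theorem}

\begin{proof}
Arrows between frozen vertices affect neither side of the equality. We may therefore remove them from the acyclic seed, and assume that $\Sigma$ is obtained by mutations from a seed whose whole quiver has no oriented cycle. By Theorem \ref{thm:sub}, the seed $\Sigma_{|J}$ is also mutation-equivalent to a seed of this kind. Proposition \ref{prop:AU} gives $\cA(\Sigma_{|J})=\cU(\Sigma_{|J})$, so both inclusions in Lemma \ref{lem:sandwich} are equalities.
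\end{proof}

In the language of \cite[Definitions 2.2 and 2.11]{ADS}, we obtain:

\begin{corol}
Under the same hypothesis, $\sigma_J:\cA(\Sigma)\to\cA(\Sigma_{|J})$ is a surjective ideal rooted cluster morphism.
\end{corol}

\begin{proof}
Conditions (CM1) and (CM2) hold by the definition of $\sigma_J$. A biadmissible sequence never mutates at an index outside $J$, since the first variable so mutated would have image $1$. Hence (CM3) was checked in the proof of Lemma \ref{lem:sandwich}. The image seed is $\Sigma_{|J}$, so Theorem \ref{thm:main} shows that $\sigma_J$ is surjective and ideal.
\end{proof}

\subsection{An example from the annulus}

In Theorem \ref{thm:main}, oriented cycles through frozen vertices cannot be ignored.

\begin{exmp}\label{exmp:annulus}
Let $\Sigma$ have exchangeable variables $u,v,x,y$ and frozen variables $a,b,c,f$, and let its quiver be the union of the four cycles
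\[
u\to v\to f\to u,\qquad u\to v\to x\to u,\qquad x\to y\to c\to x,\qquad y\to a\to b\to y,
\]
with two arrows from $u$ to $v$ in all. Mutating successively at $x$, $u$ and $v$ gives
\[
x'=\frac{cv+uy}{x},\qquad u'=\frac{cf+vx'}{u},\qquad v'=\frac{cx'+yu'}{v},
\]
so that
\[
\sigma_{x,1}(v')=c^2+y^2+cy\,\frac{u^2+v^2+f}{uv}.
\]
Give $u$ and $v$ degree $1$, give $f$ degree $2$, and give $y,a,b,c$ degree $0$. One connected component of the quiver of $\Sigma\setminus\{x\}$ is $u\rightrightarrows v\to f\to u$. Its exchange polynomials are $v^2+f$ and $u^2+f$, and each mutation reproduces it with the two exchangeable vertices interchanged. So all the exchangeable variables arising from this component are homogeneous of degree $1$. The degree $0$ part of $\cA(\Sigma\setminus\{x\})\otimes_\Z\Q$ is therefore contained in $\Q(y,a,b,c)$. The element $\sigma_{x,1}(v')$ has degree $0$ and does not lie in this field. Hence \eqref{eq:ADS} fails for $\Sigma$.
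\end{exmp}

\begin{rmq}\label{rmq:annulus}
In this example, mutating at $x$ and then at $y$ removes all oriented cycles among the exchangeable vertices. So the mutation-acyclicity of the exchangeable part does not imply \eqref{eq:ADS}, which is why Theorem \ref{thm:sub} keeps track of $F$.

The four cycles are also the triangles of a triangulated annulus, with boundary arcs $a,b,c$ on one component and $f$ on the other. The arc $x$ cuts it into a quadrilateral and an annulus, neither of which is degenerate. Thus, with the non-invertible frozen variables of \cite{ADS}, the statement of \cite[Theorem 6.11]{ADS} needs a further hypothesis, and \cite[Problem 6.16]{ADS} has a negative answer. By Lemma \ref{lem:sandwich}, the answer is positive whenever $\cA(\Sigma\setminus\{x\})$ equals its upper cluster algebra.
\end{rmq}

\end{document}
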